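\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\def\I{\mathrm{i}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}

\begin{document}

\title{On exponential transforms with a rational core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bounded real densities on the Riemann sphere whose
exponential transform is a rational function times factors of the kind
found by Gustafsson and Tkachev. They are exactly the signed sums of
multi-sheeted algebraic domains. Among integer-valued densities, the same
class is characterized by having an algebraic transform. No regularity is
assumed. As a consequence, a bounded domain has a rational transform near
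infinity if and only if it is, up to a null set, a quadrature domain with
finitely many disjoint quadrature domains removed. In an example we show
that polynomial lemniscate domains other than disks have transcendental
transforms.
\end{abstract}

\maketitle

\section{Introduction}

B.~Gustafsson and V.~Tkachev \cite{GT} showed that the exponential
transform of a multi-sheeted algebraic domain is the product of a rational
``core'' and some elementary ``satellites''. They expressed the belief
that no more general type of domain has this property. Here we turn their
theorem into a characterization. Since the transform is multiplicative,
signed sums of such domains have to be admitted. We prove that nothing
else occurs, even among arbitrary bounded measurable densities.

The exponential transform \cite{CP}, \cite{P94}, \cite{GP} of a bounded
set $\Omega\subset\C$ is
$$
E_\Omega(z,w)=\exp\Big(\frac1{2\pi\I}\int_\Omega
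\frac{d\zeta}{\zeta-z}\wedge\frac{d\bar\zeta}{\bar\zeta-\bar w}\Big).
$$
By a theorem of M.~Putinar \cite{P94}, \cite{P96}, a bounded domain is a
quadrature domain if and only if
\begin{equation}\label{separable}
E_\Omega(z,w)=\frac{Q(z,\bar w)}{P(z)\overline{P(w)}}
\end{equation}
near infinity, with polynomials $Q$ and $P$. The form of the denominator
matters. The annulus $r<|z|<1$ is not a quadrature domain, but its
transform near infinity is $(z\bar w-1)/(z\bar w-r^2)$. In \cite{GTlem}
Gustafsson and Tkachev asked whether the transform can be rational, in
part or all of the complement, for domains which are not such simple
modifications of quadrature domains. They excluded certain lemniscate
domains.

Our aim is to prove the converse of the theorem in \cite{GT}, and to deduce
from it Putinar's theorem without any condition on the denominator and
without the restriction that the density lie between $0$ and $1$. For
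connected domains the question from \cite{GTlem} gets a negative answer.
This needs no hypothesis if $z$ and $w$ lie in the same component of the
complement. If they lie in different components, we assume that the
boundary consists of finitely many Jordan arcs. For disconnected open sets
the answer is positive.

The closest earlier results in the converse direction concern the Cauchy
transform, which is a Taylor coefficient of $E_\Omega$ at $w=\infty$.
F.~Pakovich, N.~Roytvarf and Y.~Yomdin \cite{PRY} gave a monodromy
criterion for a Cauchy integral of an algebraic function to be algebraic.
Using it, C.~H\"agg and B.~Shapiro \cite{HS} treated domains bounded by one
smooth oval of an algebraic curve with two-transitive monodromy over the
$z$-plane. They proved that the exterior Cauchy transform is algebraic if
and only if the oval separates the Riemann surface of the curve. For those
domains this gives our criterion for algebraicity, and the monodromy
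argument in Section~\ref{sec:ca} is of the same kind as theirs. The second
variable allows us to dispense with all assumptions on the monodromy, and
to prove, rather than assume, that the boundary is algebraic.

Sections~\ref{sec:core} and \ref{sec:sums} introduce rational cores and
signed sums. The results are formulated in Section~\ref{sec:main}, and
their proofs occupy Section~\ref{sec:proof}. Section~\ref{sec:examples}
treats Neumann's oval and lemniscates, and shows that the remaining
hypotheses cannot be dropped.

\section{The exponential transform and its core}\label{sec:core}

By a \emph{density} we mean a bounded measurable real function $\rho$ on
the Riemann sphere $\P$, up to equality almost everywhere. Its extended
exponential transform \cite{GT09}, \cite{GT} is $E_\rho=\exp C_\rho$, where
$$
C_\rho(z,w;a,b)=\frac1{2\pi\I}\int\rho(\zeta)
\Big(\frac{d\zeta}{\zeta-z}-\frac{d\zeta}{\zeta-a}\Big)\wedge
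\Big(\frac{d\bar\zeta}{\bar\zeta-\bar w}
-\frac{d\bar\zeta}{\bar\zeta-\bar b}\Big).
$$
It is multiplicative in $\rho$, invariant under M\"obius transformations,
and Hermitian: $E_\rho(w,z;b,a)=\overline{E_\rho(z,w;a,b)}$. For
$z\ne w,b$ it is continuous in $z$, and
\begin{equation}\label{dbar}
\frac{\partial C_\rho}{\partial\bar z}
=\rho(z)\Big(\frac1{\bar z-\bar w}-\frac1{\bar z-\bar b}\Big)
\end{equation}
in the sense of distributions. For a function $H(z,w)$ we write
$$
[H]=\frac{H(z,w)H(a,b)}{H(z,b)H(a,w)}.
$$
Factors of $H$ depending on only one variable cancel in $[H]$. The
constant density has transform $E_1=[\,|z-w|^2]$.

\begin{definition}
The transform $E_\rho$ has a \emph{rational core} if there is a disk
$U\subset\C$ such that $E_\rho=[H]$ for distinct $z,w,a,b\in U$ (away from
zeros and poles of the factors), where $H$ is a finite product
\begin{equation}\label{core}
H(z,w)=K(z,\bar w)\prod_j\big(S_j(z)-\bar w\big)^{\mu_j}
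\prod_k\big(T_k(\bar w)-z\big)^{\nu_k}.
\end{equation}
Here $K$ is rational, $\mu_j,\nu_k\in\Z$, and $S_j$, $T_k$ are arbitrary
complex functions of class $C^1$.
\end{definition}

Thus the satellites need not be algebraic, or even holomorphic. In
particular $\bar z-\bar w$ and $w-z$ are allowed.

By a \emph{region} of $\rho$ we mean a nonempty connected open set
$U\subset\P$ on which $\rho$ equals an integer $\rho(U)$. Let $U$ and $V$
be regions, equal or disjoint. By (\ref{dbar}) and symmetry,
$$
\tilde E_\rho=E_\rho\big/\big[(\bar z-\bar w)^{\rho(U)}(w-z)^{\rho(V)}\big]
\qquad(z,a\in U,\ w,b\in V)
$$
is holomorphic in $z,\bar w,a,\bar b$. If $U=V$ it equals
$E_{\rho-\rho(U)}$.

\begin{definition}
We say that $E_\rho$ is \emph{rational}, or \emph{algebraic}, on
$U\times V$ if $\tilde E_\rho$ is a rational, respectively algebraic,
function of $z,\bar w,a,\bar b$.
\end{definition}

Both properties persist when some of the variables are given fixed values.

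We shall often write $v=\bar w$. If $\rho$ has compact support in $\C$, put
$$
G(z,v)=\frac1{2\pi\I}\int
\frac{\rho(\zeta)\,d\zeta\wedge d\bar\zeta}{(\zeta-z)(\bar\zeta-v)},
\qquad E_\rho(z,w)=e^{G(z,\bar w)}=E_\rho(z,w;\infty,\infty).
$$
The extended transform is $[E_\rho(z,w)]$, so near infinity one of the two
is rational, or algebraic, exactly when the other is. For a polynomial
$q$, Cauchy's formula gives
\begin{equation}\label{moments}
\int\rho(\zeta)\,q(\zeta,\bar\zeta)\,d\zeta\wedge d\bar\zeta
=\frac1{2\pi\I}\oint\!\!\oint q(z,v)\,G(z,v)\,dz\,dv,
\end{equation}
with integration over two large circles. On $\C^2$ we also use the complex
coordinates $x,y$ given by $z=x+\I y$, $v=x-\I y$. They are real exactly
on the plane $v=\bar z$, which we regard as the plane carrying $\rho$.

\section{Signed sums of multi-sheeted algebraic domains}\label{sec:sums}

Let $M$ be a compact connected Riemann surface with an anticonformal
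involution $J$ whose fixed set $\Gamma$ divides $M$ into two halves
$M_\pm$. Let $f$ be a nonconstant meromorphic function on $M$. The pair
$(M_+,f)$ is a \emph{multi-sheeted algebraic domain} \cite{GT}; see also
M.~Sakai \cite{Sakai}. Its \emph{counting function} $\rho(z)$ is the number
of points of $M_+$ at which $f=z$. Put $f^*=\overline{f\circ J}$. The pair
is \emph{primitive} if $f$ and $f^*$ generate the function field of $M$.
Then $M$ is the normalization of an irreducible curve $Q(z,v)=0$, where
$Q(f,f^*)=0$ and $Q$ has degree $d=\deg f$ in each variable. For primitive
pairs the main result of \cite{GT} reads as follows.

\begin{theorem}[Gustafsson and Tkachev]\label{thm:GT}
Off $f(\Gamma)$ one has $E_\rho=[H]$, where
\begin{equation}\label{GTformula}
H(z,w)=Q(z,\bar w)
\prod_{\substack{p\in M_+\\ f(p)=z}}\frac{\bar z-\bar w}{f^*(p)-\bar w}
\prod_{\substack{p\in M_+\\ f(p)=w}}\frac{w-z}{\overline{f^*(p)}-z}.
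\end{equation}
\end{theorem}

If $f$ is bounded and univalent on $M_+$, then the pair is primitive and
$f(M_+)$ is a quadrature domain. Up to finitely many points, every bounded
quadrature domain arises in this way \cite{AS}, \cite{G83}.

\begin{definition}
The additive group generated by the counting functions of all
multi-sheeted algebraic domains is denoted by $\A$.
\end{definition}

The group $\A$ is M\"obius invariant and contains
$1=\chi_\D+\chi_{\P\setminus\D}$.

By a \emph{real curve} we mean a reduced algebraic curve
$X\subset\P\times\P$, without horizontal or vertical components, which is
invariant under $J(z,v)=(\bar v,\bar z)$. We denote by $M$ its
normalization, possibly disconnected, by $f$ and $f^*$ the two coordinates,
and by $\Gamma\subset M$ the fixed set of $J$. An irreducible real curve is
\emph{dividing} if $M\setminus\Gamma$ is disconnected. It then has two
halves. These are primitive multi-sheeted algebraic domains, and their
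counting functions add up to $d$. For a locally constant function
$m:M\setminus\Gamma\to\Z$ we set
$$
f_*m(z)=\sum_{f(p)=z}m(p).
$$

\begin{proposition}\label{prop:normal}
Every function $f_*m$ belongs to $\A$. Every $\rho\in\A$ can be written
\begin{equation}\label{normal}
\rho=n_0+\sum_{j=1}^s n_j\rho_j,\qquad n_0\in\Z,\quad
n_1,\dots,n_s\in\Z\setminus\{0\},
\end{equation}
where the $\rho_j$ are counting functions of halves of distinct
irreducible dividing curves $Q_j=0$. This is unique apart from the order
of the terms and the choice of halves, a change of which replaces $\rho_j$
by $d_j-\rho_j$. The set where $\rho$ is not locally constant is
$Z=\bigcup f_j(\Gamma_j)$. Outside a finite set, $Z$ consists of analytic
arcs across each of which exactly one $\rho_j$ jumps, by one unit.
\end{proposition}

\begin{proof}
A component of $M$ which is not divided by $\Gamma$ contributes a constant
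to $f_*m$. A divided component contributes a constant plus an integer
multiple of the counting function of one half. Hence $f_*m$ has the form
(\ref{normal}) and lies in $\A$.

For an arbitrary multi-sheeted algebraic domain, $(f,f^*)$ maps $M$ onto an
irreducible real curve. It factors through a map $\pi:M\to M'$ to the
normalization, and $\pi(\Gamma)\subset\Gamma'$. The number $m(p)$ of points
of $\pi^{-1}(p)$ in $M_+$ is locally constant on $M'\setminus\Gamma'$, and
the counting function is $f'_*m$. Collecting terms we get (\ref{normal})
for all $\rho\in\A$.

The maps $(f_j,f_j^*)$ are injective outside finite sets, and distinct
curves meet in finite sets. This gives the last two assertions. They show
that the jumps of $\rho$ determine the curves and, once the halves are
chosen, the $n_j$.
\end{proof}

\section{Statement of the main results}\label{sec:main}

By a \emph{finite graph} we mean a finite union of Jordan arcs, not
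necessarily smooth, which meet only at their endpoints.

\begin{theorem}\label{thm:main}
For any density $\rho$ the following are equivalent.
\begin{itemize}
\item[(a)] $\rho\in\A$.
\item[(b)] $E_\rho$ has a rational core.
\item[(c)] $\rho$ is integer-valued and $E_\rho$ is algebraic on
$U\times U$ for some region $U$.
\end{itemize}
If $\rho$ is integer-valued and locally constant outside a finite graph,
they are also equivalent to
\begin{itemize}
\item[(d)] $E_\rho$ is algebraic on $U\times V$ for some regions $U$, $V$.
\end{itemize}
When the conditions hold we have, everywhere off $Z$,
\begin{equation}\label{global}
E_\rho=\Big[\,|z-w|^{2n_0}\prod_{j=1}^s H_j(z,w)^{n_j}\Big],
\end{equation}
where $H_j$ is the function (\ref{GTformula}) belonging to the term
$\rho_j$ in (\ref{normal}).
\end{theorem}

The next theorem tells when the satellites disappear.

\begin{theorem}\label{thm:rational}
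Let $\rho$ be any density and $U$ a region. Then $E_\rho$ is rational on
$U\times U$ if and only if $\rho\in\A$ and the halves in (\ref{normal}) can
be chosen so that all $\rho_j$ vanish on $U$. With this choice,
\begin{equation}\label{ratformula}
\tilde E_\rho=\Big[\prod_{j=1}^s Q_j(z,\bar w)^{n_j}\Big].
\end{equation}
For $\rho\in\A$, the transform is rational on $U\times V$ if and only if it
is rational on both $U\times U$ and $V\times V$.
\end{theorem}

Suppose that $\rho$ has compact support and that $U$ is a neighborhood of
infinity. The condition then says that $\rho$ is a signed sum of
\emph{bounded} multi-sheeted algebraic domains. In this case $f_j$ and
$f_j^*$ have no common pole, so we can normalize $Q_j$ to contain the
monomial $z^{d_j}v^{d_j}$ with coefficient one. If $P_j(z)$ is the
coefficient of $v^{d_j}$, then (\ref{ratformula}) becomes
\begin{equation}\label{atinfinity}
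E_\rho(z,w)=\prod_{j=1}^s
\Big(\frac{Q_j(z,\bar w)}{P_j(z)\overline{P_j(w)}}\Big)^{n_j}.
\end{equation}
This is of the form (\ref{separable}) exactly when all $n_j$, $j\ge1$, are
positive. Putinar's theorem is the case in which moreover $\rho\le1$.

\begin{corollary}\label{cor:domains}
Let $\Omega\subset\C$ be a bounded connected open set.
\begin{itemize}
\item[(i)] $E_\Omega$ is rational near infinity if and only if, up to null
sets,
$$
\Omega=D_1\setminus(D_2\cup\dots\cup D_s),
$$
where $D_1$ is a bounded quadrature domain and $D_2,\dots,D_s$ are disjoint
quadrature domains in $D_1$.
\item[(ii)] If a single rational function represents $E_\Omega$ in all of
$(\C\setminus\overline\Omega)^2$, then $s=1$.
\item[(iii)] If $\Omega$ is a Jordan domain, then $E_\Omega$ is algebraic
near infinity if and only if $\partial\Omega=f(\Gamma)$ for an irreducible
dividing curve.
\end{itemize}
\end{corollary}

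Part (ii) settles a further question in \cite{GTlem}. By M\"obius
invariance, (i) also describes rationality on $U\times U$ for a bounded
component $U$ of $\C\setminus\overline\Omega$. If $\partial\Omega$ is a
finite graph, the two theorems reduce rationality on $U\times V$ to that
on $U\times U$ and $V\times V$.

\section{Proof of the main results}\label{sec:proof}

If (a) holds, then (\ref{global}) follows from Theorem~\ref{thm:GT} and
Proposition~\ref{prop:normal}, and it implies (b), (c) and (d). We shall
prove (b)$\Rightarrow$(c)$\Rightarrow$(a) and (d)$\Rightarrow$(c).

\subsection{From (b) to (c)}

The method is to continue the satellites by means of their power sums, as
in the work of J.~Wermer \cite{Wermer} and of R.~Harvey and B.~Lawson
\cite{HL} on boundaries of analytic varieties, and then to reflect them in
the real plane (compare H.~Alexander \cite{Alexander}). In our situation
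the boundary is the current $d\rho$, which is not known to be rectifiable,
so we give the argument in full.

\emph{Step 1. Normalization.}
We shrink $U$ several times. First we make the zeros and poles of
$K(z,\cdot)$ holomorphic functions of $z$ and include them among the
$S_j$, so that we may take $K=1$. We include $S_0(z)=\bar z$ and
$T_0(\bar w)=w$ in the lists, if necessary with exponent zero. Two
continuous functions on a disk are, on a suitable smaller disk, either
identical or nowhere equal. After merging factors we may therefore assume
that the $S_j$ have distinct values at every point, and likewise the
$T_k$. We may also assume that the factors with $j,k\ge1$ have nonzero
exponents and do not vanish on $U\times U$.

Now (\ref{dbar}) gives, for almost every $z\in U$,
$$
\rho(z)\Big(\frac1{\bar z-\bar w}-\frac1{\bar z-\bar b}\Big)
=\sum_j\mu_j\frac{\partial S_j}{\partial\bar z}
\Big(\frac1{S_j(z)-\bar w}-\frac1{S_j(z)-\bar b}\Big),
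$$
first for a countable dense set of $(w,b)$ and then identically. Comparing
poles in $\bar w$, we see that $\rho=\mu_0$ on $U$ and that the $S_j$ with
$j\ge1$ are holomorphic. In the same way $\rho=\nu_0$ on $U$, and the $T_k$
with $k\ge1$ are holomorphic. Replacing $\rho$ by $\rho-\mu_0$ removes the
two factors of index zero.

Let $z_0$ be the center of $U$. We make the substitution
$z\mapsto1/(z-z_0)$, $v\mapsto1/(v-\bar z_0)$, also in the values of the
$T_k$ and $S_j$. The bracket of each satellite is a cross-ratio, so it is
unchanged. After this $\rho$ has compact support, the $S_j$ and $T_k$ are
holomorphic and finite at infinity, and for large $z,v$
\begin{equation}\label{normalized}
e^{G(z,v)}=\prod_j\Big(\frac{v-S_j(z)}{v-S_j(\infty)}\Big)^{\mu_j}
\prod_k\Big(\frac{z-T_k(v)}{z-T_k(\infty)}\Big)^{\nu_k}.
\end{equation}
It suffices to show that $\rho$ is integer-valued and that the $S_j$ and
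$T_k$ are algebraic. If there are no factors, then $\rho=0$ by
(\ref{moments}), so assume that there are some.

\emph{Step 2. A Stokes formula.}
From (\ref{normalized}),
$$
G_{zv}=\sum_j\frac{\mu_jS_j'(z)}{(v-S_j(z))^2}
+\sum_k\frac{\nu_kT_k'(v)}{(z-T_k(v))^2}.
$$
Let $\sigma_j$ be the curve $v=S_j(z)$ over a large circle in the
$z$-plane, and $\tau_k$ the curve $z=T_k(v)$ over a large circle in the
$v$-plane. Apply (\ref{moments}) to $q_{zv}$, integrate by parts on the
right and take residues. This gives
$$
\int\rho\,q_{zv}\,d\zeta\wedge d\bar\zeta
=\sum_j\mu_j\int_{\sigma_j}q_v\,dv+\sum_k\nu_k\int_{\tau_k}q_z\,dz .
$$
We have $q_z\,dz=dq-q_v\,dv$, and every polynomial $1$-form $\omega$ on
$\C^2$ is of the form $q_v\,dv$ plus an exact form. Hence
\begin{equation}\label{stokes}
\int\rho\,d\omega
=\sum_j\mu_j\int_{\sigma_j}\omega-\sum_k\nu_k\int_{\tau_k}\omega .
\end{equation}

On each of the complex curves $v=S_j(z)$ and $z=T_k(v)$, the function
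$x=(z+v)/2$ has a simple pole at infinity. So these curves are graphs
$y=Y_1(x),\dots,y=Y_N(x)$ of distinct functions, holomorphic for $|x|\ge R$
and of the form $\pm\I x+O(1)$. Let $e_1,\dots,e_N$ be the corresponding
nonzero integers $\mu_j$, $-\nu_k$. Choose $I=[-r,r]$ so that $\rho$ is
supported in $I\times I$, and take $R>r$. For $k\ge0$ put
\begin{equation}\label{powersums}
p_k(x)=\sum_{j=1}^Ne_jY_j(x)^k,
\end{equation}
and for real $x$ put $g_k(x)=k\int\rho(x+\I t)\,t^{k-1}dt$, with $g_0=0$.
For $\omega=-x^ly^k\,dx$, formula (\ref{stokes}) says that
$$
\int_Ix^lg_k(x)\,dx=-\oint_{|x|=R}x^lp_k(x)\,dx\qquad(k,l\ge0).
$$
Cauchy's formula in $R<|x|<2R$ therefore takes the form
\begin{equation}\label{continuation}
p_k(x)=\frac1{2\pi\I}\oint_{|t|=2R}\frac{p_k(t)\,dt}{t-x}
+\frac1{2\pi\I}\int_I\frac{g_k(t)\,dt}{t-x}.
\end{equation}
This continues every $p_k$ holomorphically to $\C\setminus I$. In
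$\Sigma=\{|x|<2R\}\setminus I$ it also gives an estimate
\begin{equation}\label{growth}
|p_k(x)|\le c(x)\Lambda^k\qquad(k\ge0),
\end{equation}
where $\Lambda$ does not depend on $x$.

\emph{Step 3. Continuation of the $Y_j$.}
For $|x|\ge R$ let
$$
\Pi(x,y)=\prod_{j=1}^N(y-Y_j(x))=\sum_{i=0}^Nc_i(x)y^i,\qquad c_N=1.
$$
Then $\sum_ic_ip_{i+k}=0$ for $0\le k<N$. This is a linear system for
$c_0,\dots,c_{N-1}$ with determinant
$$
\Delta=\det(p_{i+k})_{0\le i,k<N}
=e_1\cdots e_N\prod_{i<j}(Y_i-Y_j)^2\not\equiv0 .
$$
Hence the $c_i$ continue meromorphically to $\C\setminus I$, with poles
only at zeros of $\Delta$, and $\Delta$ remains a constant multiple of the
discriminant of $\Pi$. Where $\Delta\ne0$, the roots of $\Pi(x,\cdot)$ are
thus simple and can be continued along every path. It follows that they can
be numbered so that (\ref{powersums}) holds for all $k$. Then
$$
\sum_{k\ge0}\frac{p_k(x)}{y^{k+1}}=\sum_{j=1}^N\frac{e_j}{y-Y_j(x)}.
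$$
The right member has a pole at each $Y_j(x)$. For $x\in\Sigma$ the series
converges when $|y|>\Lambda$, by (\ref{growth}), so $|Y_j(x)|\le\Lambda$.
Consequently the $c_i$ have no poles, and each of the functions $c_i$,
$p_k$, $\Delta$ is bounded in $\Sigma$.

\emph{Step 4. Boundary values.}
By Fatou's theorem, for almost every $x\in I$ all these functions have
limits from above and below, which we mark by $\pm$. Since
$\Delta\not\equiv0$, the boundary uniqueness theorem gives $\Delta^\pm\ne0$
almost everywhere. At such a point the polynomials $\Pi^\pm$ have simple
roots $Y_j^\pm$, which can be numbered so that
$p_k^\pm=\sum e_j(Y_j^\pm)^k$ for all $k$. By (\ref{continuation}),
$p_k^+-p_k^-=g_k$ almost everywhere. Summing over $k$ we obtain, for almost
every $x\in I$,
\begin{equation}\label{jump}
\sum_j\frac{e_j}{y-Y_j^+}-\sum_j\frac{e_j}{y-Y_j^-}
=\int_I\frac{\rho(x+\I t)\,dt}{(y-t)^2}.
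\end{equation}

The right member is holomorphic for $y\notin I$. So the left member is a
finite sum $\sum l_i/(y-t_i)$ with real $t_i$ and integers $l_i$. The
compactly supported distributions $-\partial_t\rho(x+\I t)$ and
$\sum l_i\delta_{t_i}$ then have the same moments, and are equal. Hence
$\rho$ is integer-valued on almost every vertical line, and so almost
everywhere.

It also follows from (\ref{jump}) that $\Pi^+$ and $\Pi^-$ have the same
nonreal roots. Thus $\Pi^\pm=W\,V^\pm$, where the polynomials $V^\pm$ have
real coefficients. Put $\Pi^\#(x,y)=\overline{\Pi(\bar x,\bar y)}$. Both
boundary values of $\Pi\Pi^\#$ equal
$W(y)\overline{W(\bar y)}\,V^+(y)V^-(y)$. The coefficients of $\Pi\Pi^\#$
are bounded near $I$, so by Morera's theorem they are entire functions of
$x$. They are $O(|x|^{2N})$ at infinity. Hence $\Pi\Pi^\#$ is a nonzero
polynomial. It vanishes on the curves $v=S_j(z)$ and $z=T_k(v)$, so the
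$S_j$ and $T_k$ are algebraic. This proves (c).

\subsection{From (c) to (a)}\label{sec:ca}

After subtracting $\rho(U)$ and moving a point of $U$ to infinity, we may
assume that $\rho$ has compact support and that $e^G$ is algebraic for
large $z,v$.

\emph{Step 1. The jumps lie on an algebraic curve.}
We transfer differential equations from the generating function of the
moments to the density, a device familiar from holonomic moment problems
(see \cite{BJL}). The field $\C(x,y,e^G)$ has finite dimension over
$\C(x,y)$ and is closed under differentiation. It contains
$\partial_x^kG$ and $\partial_y^kG$ for all $k\ge1$. Hence $G$ is
annihilated by operators
$$
L_1=\alpha\,\partial_x^{\,n}+\cdots,\qquad
L_2=\beta\,\partial_y^{\,n'}+\cdots
$$
with polynomial coefficients, where $\alpha\beta\not\equiv0$ and the dots
denote terms of lower order. Composing on the left with powers of
$\partial_x$ and $\partial_y$, we make $n=n'$ even. Apply (\ref{moments})
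to $L_i^tq$, where $L_i^t$ is the formal transpose, and integrate by parts
on the right. It follows that the compactly supported distribution
$L_i\rho$ annihilates all polynomials, so $L_i\rho=0$.

The operator $\beta L_1+\alpha L_2$ has principal part
$\alpha\beta(\partial_x^{\,n}+\partial_y^{\,n})$. It is therefore elliptic
outside the real zero set $Z\subset\C$ of $\alpha\beta$. So $\rho$ is
smooth off $Z$. Being integer-valued, it is locally constant there.

Let $X$ be the union of those irreducible components of $\alpha\beta=0$
which contain infinitely many points $(z,\bar z)$. If there are none, then
$\rho=0$. Otherwise $X$ is a real curve, and we use the notation of
Section~\ref{sec:sums}. Choose a finite set $F\subset\P$, containing
$\infty$, such that $Z\setminus F=f(\Gamma)\setminus F$ and such that, over
$\P\setminus F$, the curve $X$ is locally given by holomorphic functions
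$v=S_1(z),\dots,v=S_d(z)$ with distinct values. Put
$M^\circ=M\setminus f^{-1}(F)$. Then $f$ maps $\Gamma\cap M^\circ$
bijectively onto $Z\setminus F$. Locally the latter set is an analytic arc
on which $\bar z=S(z)$ for exactly one branch $S$.

\emph{Step 2. Monodromy.}
Paths in $\P\setminus F$, and projections of paths in $M^\circ$, will be
taken transversal to $Z$. For a path $\lambda$ in $M^\circ$, let
$\kappa(\lambda)$ be the sum of the increments of $\rho\circ f$ at the
points where $\lambda$ crosses $\Gamma$. We claim that $\kappa(\lambda)=0$
if $\lambda$ is closed.

Fix a large $v$ and put
$$
\Phi(z)=G_v(z,v)+\frac{\rho(z)}{\bar z-v}.
$$
The function $G_v$ is continuous in $z\in\C$, with $\bar z$-derivative
$\rho(z)/(\bar z-v)^2$. So $\Phi$ is holomorphic off $Z$. Near a point of
$Z\setminus F$, the function $\Phi-\rho/(S-v)$ is continuous across $Z$,
hence holomorphic. Thus, if we cross $Z$ at a place where $\rho$ increases
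by $k$, the analytic continuation of $\Phi$ is $\Phi-k/(S-v)$.

Take a large point $z_0\notin Z\cup F$, and a loop $\ell$ in
$\P\setminus F$ based at $z_0$ whose lifts $\ell_1,\dots,\ell_d$ to
$M^\circ$ are all closed. By the preceding paragraph, meromorphic
continuation $n$ times along $\ell$ takes the germ of $\Phi$ at $z_0$ to
$$
\Phi(z)-n\sum_{k=1}^d\frac{\kappa(\ell_k)}{S_k(z)-v}.
$$
This germ is algebraic, so it has only finitely many continuations. Hence
the sum vanishes. This holds for all large $v$, and the $S_k(z_0)$ are
distinct, so $\kappa(\ell_k)=0$ for every $k$.

Now let $\lambda$ be any loop in $M^\circ$. We may assume that it is based
above $z_0$. The loop $\ell=(f\circ\lambda)^{d!}$ has only closed lifts, and
one of them is $\lambda^{d!}$. Thus $d!\,\kappa(\lambda)=0$, as claimed.

Choose a base point off $f^{-1}(Z)$ in each component of $M^\circ$. Let
$m(p)$ be the value of $\kappa$ on a path from the base point to $p$. By the
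claim this is well defined, and it extends to a locally constant function
$m:M\setminus\Gamma\to\Z$. The functions $f_*m$ and $\rho$ have the same
jumps across $Z\setminus F$, so they differ by an integer constant on the
connected set $\P\setminus F$. By Proposition~\ref{prop:normal},
$\rho\in\A$.

\subsection{From (d) to (c)}

We may take $U$ and $V$ to be faces of the graph, that is, components of
its complement. We may also assume that $U\ne V$, $\infty\in V$ and
$\rho(V)=0$. Fix $a\in U$. For each face $W$ consider
$$
h_W(z,v)=e^{G(z,v)-G(a,v)}\,(1-\bar z/v)^{-\rho(W)}
$$
as a power series in $1/v$. Its coefficients are continuous on
$\overline W$ and, by (\ref{dbar}), holomorphic in $W$.

Call a power series $h$ in $1/v$ \emph{$N$-algebraic} if the series
$v^{-i}h^k$, $0\le i,k\le N$, are linearly dependent. This amounts to the
vanishing of a family of minors, which are polynomials in the coefficients
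of $h$. By (d) there is an $N$ such that $h_U(z,\cdot)$ is $N$-algebraic for
all $z\in\overline U$.

Suppose that $h_W(z,\cdot)$ is $N$-algebraic on $\overline W$, and that
another face $W'$ shares an edge with $W$. On this edge
$h_{W'}=h_W\cdot(1-\bar z/v)^n$ with $n=\rho(W)-\rho(W')$, so $h_{W'}$ is
$N'$-algebraic there, with $N'=N(1+|n|)$. Let $B$ be a disk centered on the
edge and meeting no other edge. Restrict one of the corresponding minors to
$B\cap W'$ and extend it by zero to $B$. The result is continuous, and
holomorphic where it is nonzero. By Rad\'o's theorem it is holomorphic in
$B$, and it vanishes on $B\cap W$. Hence the minor vanishes identically,
and $h_{W'}(z,\cdot)$ is $N'$-algebraic on all of $\overline{W'}$.

After finitely many such steps we reach $V$. Since $G(\infty,v)=0$, we
conclude that $e^{G(z,v)}=h_V(z,v)/h_V(\infty,v)$ is algebraic in $v$ for
each large $z$. By Hermitian symmetry it is algebraic in $z$ for each large
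$v$. A holomorphic function which is algebraic in each variable separately
is algebraic \cite[Ch.~IX, \S5]{BM}. So (c) holds on $V\times V$, and
Theorem~\ref{thm:main} is proved.

\subsection{Proof of Theorem~\ref{thm:rational}}

On $U\times U$ we have $\tilde E_\rho=[\tilde E_\rho(z,w;a_0,b_0)]$ for any
fixed $a_0,b_0\in U$. So if $E_\rho$ is rational there, it has a rational
core, and $\rho\in\A$.

Now let $\rho\in\A$, and let $U$, $V$ be regions. They do not meet $Z$, so
each $\rho_j$ is constant on them. On small disks in $U$ and $V$, let
$S_{jk}$, $1\le k\le d_j$, be the branches of $f_j^*\circ f_j^{-1}$. Let
$A_j$ and $B_j$ index the branches which come from the chosen half, over
$U$ and $V$ respectively. By (\ref{global}),
$$
\tilde E_\rho=\prod_j\Big[\frac{Q_j(z,\bar w)}
{\prod_{k\in A_j}(S_{jk}(z)-\bar w)\,
\prod_{k\in B_j}(\overline{S_{jk}(w)}-z)}\Big]^{n_j}.
$$
This is rational if each $A_j$ and $B_j$ is empty or contains all indices.
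Conversely, suppose it is rational. Its logarithmic derivative with respect
to $v=\bar w$ then shows that
$$
\sum_jn_j\sum_{k\in A_j}\frac1{v-S_{jk}(z)}
$$
is rational in $z$ for all $v$ in an open set, since all the other terms
are. So this sum is unchanged by continuation along loops in the $z$-plane.
The germs $S_{jk}$ are distinct. By uniqueness of partial fractions in $v$,
each $A_j$ is invariant under the monodromy of $f_j$. That monodromy is
transitive, so $A_j$ is empty or contains all indices. By symmetry the same
holds for $B_j$.

Thus $E_\rho$ is rational on $U\times V$ if and only if
$\rho_j(U),\rho_j(V)\in\{0,d_j\}$ for all $j$. Changing halves where
$\rho_j(U)=d_j$, we obtain all the assertions of the theorem.

\subsection{Proof of Corollary~\ref{cor:domains}}

(i) Sufficiency follows from Theorem~\ref{thm:rational}. Conversely, that
theorem gives $\chi_\Omega=\sum_{j=1}^sn_j\rho_j$, with all $\rho_j$
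vanishing near infinity. Being connected, $\Omega$ lies in one component
$\Omega'$ of $\P\setminus Z$. The sum equals $1$ on $\Omega'$ and $0$ on
every other component $W$. It jumps across each boundary arc of $W$, so
$\Omega'$ lies on the other side of the arc. By
Proposition~\ref{prop:normal} there is exactly one index $j=j(W)$ for which
$n_j\rho_j$ has different values on $W$ and $\Omega'$, and its value on $W$
is smaller by one.

Let the component containing $\infty$ have index $1$. Then $n_1\rho_1$ is
$0$ on the components of index $1$, and $1$ elsewhere. For $j\ge2$,
$n_j\rho_j$ is $-1$ on the components of index $j$, and $0$ elsewhere. So
all $\rho_j\le1$, and each $f_j$ is bounded and univalent on the chosen
half. The images $D_j$ are the required quadrature domains.

(ii) If $s\ge2$, take a disk $U\subset D_2\setminus Z$. It lies outside
$\overline\Omega$. If $E_\Omega$ is rational on $U\times U$, then
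(\ref{ratformula}) holds there with the other half of the second curve.
So $Q_2$ has exponent $+1$ on $U\times U$ and $-1$ near infinity, and the
two rational functions differ.

(iii) If $\chi_\Omega\in\A$, then $Z=\partial\Omega$. Each $f_j(\Gamma_j)$
is a closed subset of this Jordan curve which separates the sphere, so it
is the whole curve. Conversely, if $\partial\Omega=f(\Gamma)$, then the
counting function of a half is $\pm\chi_\Omega$ plus an integer. Now apply
Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

\subsection{Neumann's oval: a disconnected set}

Let $r>1$, $0<\beta<r^2-1$ and
$$
Q(z,v)=z^2v^2-z^2-v^2-2r^2zv+\beta^2 .
$$
This defines one of the level curves classified in \cite{GT}. Its real
locus consists of two nested ovals $|z|^2=s_\pm(\theta)$, where
$\theta=\arg z$ and $s_-<s_+$ are the roots of
$s^2-2(r^2+\cos2\theta)s+\beta^2$. By \cite{GT} the curve is irreducible
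and dividing. One half has a counting function $\rho_1$ which is $2$ inside
the inner oval, $1$ between the ovals and $0$ outside.

Since $s_-s_+=\beta^2$, the circle $|z|^2=\beta$ runs between the ovals.
Subtracting the disk $|z|^2<\beta$ from $\rho_1$ leaves the characteristic
function of
$$
\Omega=\{|z|^2<s_-\}\cup\{\beta<|z|^2<s_+\}.
$$
This set is bounded by three disjoint analytic curves, and by
(\ref{atinfinity})
$$
E_\Omega(z,w)=\frac{z\bar w\,Q(z,\bar w)}
{(z^2-1)(\bar w^2-1)(z\bar w-\beta)}
$$
near infinity. Yet $\chi_\Omega$ is not a signed sum of ordinary quadrature
domains. For such a sum every $\rho_j$ in (\ref{normal}) takes two values,
whereas $\rho_1$ takes three. So several sheets are needed even to describe
the smoothly bounded open sets with rational transform.

\subsection{Lemniscates}

For polynomial lemniscates, the theorem in \cite{GTlem} says that a
component of $\{|p|<1\}$ has a nonrational transform near infinity,
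provided there are other components. It is noted there that this does not
cover the domains $|z^n-1|<r^n$, $r>1$. We can treat all cases.

\begin{proposition}
Let $p$ be a polynomial with at least two distinct zeros, and let $\Omega$
be a nonempty union of components of $\{|p|<1\}$. Then $E_\Omega$ has no
rational core and is not algebraic on any $U\times V$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $\chi_\Omega\notin\A$.
Suppose the contrary. The curves in (\ref{normal}) are then components of
the real curve $p(z)\overline{p(\bar v)}=1$. On its normalization define $m$
to be $n_j$ on the chosen half of the $j$th curve, $-n_j$ on the other
half, and $0$ on the remaining components. Then $m\circ J=-m$, and across
$\Gamma$ the function $m$ jumps twice as much as $\chi_\Omega\circ f$. Put
$t=p\circ f$. Since $|t|=1$ on $\Gamma$, the function $m$ is locally
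constant on $\{|t|<1\}$.

Take a generic $t_0$ with $|t_0|=1$, and let $z_1,\dots,z_d$ be the roots
of $p=t_0$. The points over $t_0$ are the $(z_i,\bar z_k)$, and they lie on
$\Gamma$ exactly when $i=k$. Let $A_{ik}$ be the limit of $m$ at
$(z_i,\bar z_k)$ from the side $|t|<1$. Then $A_{ik}=-A_{ki}$ for $i\ne k$,
while $A_{ii}$ is $1$ if $z_i\in\partial\Omega$ and $0$ otherwise.

A generic loop $\ell$ in $\D$ based at $t_0$ permutes the $z_i$ by a
permutation $\pi$, and the reflected loop $1/\bar\ell$ by a permutation
$\pi'$. Lifting $\ell$ to the curve gives
\begin{equation}\label{intertwine}
A_{\pi i,\pi'k}=A_{ik}.
\end{equation}
The permutations $\pi'$ act transitively, because $\{|p|>1\}$ is connected.
So, for an orbit $O$ of the permutations $\pi$, the sum
$a_O=\sum_{i\in O}A_{ik}$ does not depend on $k$. Summing over $O\times O$
gives $a_O|O|=\sum_{i\in O}A_{ii}$. Hence all $a_O\ge0$, and at least one is
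positive. For two different orbits, skew-symmetry gives
$a_O|O'|+a_{O'}|O|=0$. So there is only one orbit.

The orbits correspond to the components of $\{|p|<1\}$, so $\Omega$ is this
whole set and all $A_{ii}=1$. Thus $A$ is the identity plus a real
skew-symmetric matrix, and is invertible. By (\ref{intertwine}) the
matrices of $\pi$ and $\pi'$ are similar, so $\pi$ and $\pi'$ have the same
number of cycles. Finally let $\ell$ go to a point near $0$, once around
$0$, and back. Then $\pi'$ is a single cycle, while $\pi$ has one cycle for
each distinct zero of $p$. This is a contradiction.
\end{proof}

\subsection{Radial densities}

If $\rho(\zeta)=g(|\zeta|^2)$ has compact support, expansion in power
series gives
$$
G(z,v)=\int_0^\infty\frac{g(t)\,dt}{t-zv}
$$
near infinity. The function $\log\frac12(1+\sqrt{1-1/s}\,)$ is holomorphic
off $[0,1]$, vanishes at infinity, and has the jump $2\I\arccos\sqrt t$ at
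$t\in(0,1)$. Hence the density $\frac1\pi\arccos|\zeta|$ on $\D$, extended
by zero, has the transform
$$
E_\rho(z,w)=\frac12\Big(1+\sqrt{1-\frac1{z\bar w}}\,\Big).
$$
So integrality, which is a consequence of (b), must be assumed in (c).

Next, let $\rho$ be any radial density supported in $1\le|\zeta|\le2$.
Integration over circles gives $E_\rho(z,w)=1$ for $|z|<1$, $|w|>2$. This
applies to a union of infinitely many concentric annuli with disjoint
closures, whose characteristic function is not in $\A$. Thus (d) does not
imply (a) for arbitrary open sets. We do not know whether it does for
connected open sets whose boundary is not a finite graph.

\end{document}
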